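\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\1{\mathbf{1}}
\def\H{\mathcal{H}}
\def\copt{c_{\mathrm{opt}}}
\DeclareMathOperator{\sign}{sign}

\title{Sharp adaptive similarity testing for ergodic diffusions\\ over the whole H\"older scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact minimax asymptotics for testing whether the drift of a scalar ergodic diffusion lies within a tolerance $\eta>0$ of a reference drift, for alternatives of any H\"older smoothness $\beta$. For $\beta\le2$ we identify the sharp separation constant, which was known for $\beta\le1$. For $\beta>2$ the separation rate is $T^{-2/5}$. This rate has no logarithmic factor and is slower than previously asserted, and we compute the limiting minimax power function. A single multiple test attains all these bounds without knowledge of the smoothness parameters, and it keeps its level at finite time horizons.
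\end{abstract}

\section{Introduction}

\paragraph{Motivation}
A reference model for a random dynamic is seldom believed to hold exactly. For a diffusion $dX_t=b(X_t)dt+\sigma dW_t$ observed on $[0,T]$, Brutsche and Rohde \cite{BR} therefore proposed to ask whether the drift stays within a tolerance $\eta>0$ of a reference drift $b_0$, that is, to test
\begin{equation}\label{eq:problem}
H_0:\ \sup_{|x|\le A}|b(x)-b_0(x)|\le\eta\qquad\text{against}\qquad H_1:\ \sup_{|x|\le A}|b(x)-b_0(x)|>\eta .
\end{equation}
They constructed a multiscale test whose level is asymptotically at most $\alpha$, uniformly on $H_0$, and studied its power when $b-b_0$ belongs to a H\"older class $\H(\beta,L)$. For $\beta\le1$ they found the exact minimax separation constant. For $\beta>1$ they state lower and upper bounds of order $(\log T/T)^{\beta/(2\beta+1)}$ whose constants do not match.

There is a structural reason for the barrier at $\beta=1$. Under a simple null hypothesis, the exact constant is attained by scanning with the optimal recovery kernel \cite{LT}, and this kernel changes sign once $\beta>1$. A null hypothesis given by inequalities, on the other hand, calls for non-negative kernels (cf.\ \cite{BHL}, \cite{DS}). The recent test for constant volatility in \cite{BRi} also uses non-negative kernels, and its exact constant is again confined to $\beta\le1$. For conditional moment inequalities, Chetverikov \cite{Che} proves rate optimality of such kernels against alternatives that are sufficiently flat at their maxima. Armstrong \cite{Arm} obtains local power at the rate $n^{-2/5}$, in dimension one, when the inequality binds at finitely many points with non-degenerate curvature. Distances to the cone of positive functions in $L^r$, $r<\infty$, are treated in \cite{JN}. None of these works gives the exact minimax asymptotics in supremum norm for a hypothesis such as \eqref{eq:problem} when $\beta>1$.

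\paragraph{Main contributions}
We close this gap for every $\beta>0$ with one test $\phi_T^*$, which depends on neither $\beta$ nor $L$.
\begin{itemize}
\item[(i)] The test controls the familywise error at level $\alpha$ for every $T\ge3$, and its size on $H_0$ tends to $\alpha$. Its critical values are normal quantiles. In comparison, the calibration in \cite[Theorem 4.1]{BR} is asymptotic and rests on a dominating random variable that contains the additive correction $4\sqrt{A\eta/\sigma^2}$.

\item[(ii)] For $0<\beta\le2$ the exact separation is $\copt(\beta,L)(\log T/T)^{\beta/(2\beta+1)}$. The constant comes from an extremal problem for a \emph{pair} of H\"older functions. For $1<\beta\le2$ it is strictly larger than the lower bound of \cite{BR}, and for $\beta=2$ we compute it in closed form. The test is sharp adaptive in $\beta$ and $L$ jointly. Even for $\beta\le1$, the sharp test of \cite{BR} requires $\beta$ to be known.

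\item[(iii)] For $\beta>2$ the rate is $T^{-2/5}$. At this rate the minimax power converges to a Gaussian power function, which $\phi_T^*$ attains. In particular, the upper bound in \cite[Theorem 5.2]{BR} cannot hold as stated for $\beta>2$; see Remark~\ref{rem:BR}.
\end{itemize}

The test \emph{selects} a few locations on an initial piece of the path, where kernels of any sign are harmless, and \emph{confirms} them on the remaining piece. Selecting on one part of the data and testing on the other goes back to Cox \cite{Cox}; see \cite{Bai} for a recent application to inequalities. Stopping at a prescribed amount of information to obtain an exactly Gaussian statistic is classical in sequential analysis \cite[Section 17.5]{LS}. Separating two convex classes along their closest pair is the method of Donoho \cite{Don}, see also \cite{CL}. What is new here is the observation that a vanishing fraction of the path suffices for confirmation, so that the absence of smoothness under $H_0$ costs nothing in the constant when $\beta\le2$.

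Section~\ref{sec:model} fixes the model. The test and its level are presented in Section~\ref{sec:test}, and the minimax results in Section~\ref{sec:power}. Section~\ref{sec:sketch} explains the idea behind the upper bound, and Section~\ref{sec:outlook} lists what remains open. Complete proofs are in the supplement. Theorem numbers of \cite{BR} refer to its arXiv version.

\section{Model assumptions and notation}\label{sec:model}

We work in the setting of \cite{BR}. Fix $A,\gamma,\sigma,\eta>0$, $C\ge1$ with $C>2\eta$, and $\alpha\in(0,1)$. Let $\Sigma=\Sigma(C,A,\gamma,\sigma)$ be the convex set of locally Lipschitz functions $b:\R\to\R$ with
\[
|b(x)|\le C(1+|x|)\ \text{ for all }x,\qquad b(x)\sign(x)\le-\gamma\sigma^2\ \text{ for }|x|\ge A .
\]
For $b\in\Sigma$, the equation $dX_t=b(X_t)dt+\sigma dW_t$ has the invariant density $q_b(x)\propto\exp(2\sigma^{-2}\int_0^xb)$. Under $\Pr_b$ we observe its stationary solution on $[0,T]$. The reference drift satisfies $b_0\in\Sigma(C/2-\eta,A,\gamma+\eta/\sigma^2,\sigma)$, and
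\[
H_0:=\{b\in\Sigma:\ \|b-b_0\|_{[-A,A]}\le\eta\},
\]
where $\|\cdot\|_I$ is the supremum norm on $I$. Tests $\phi_T$ are \emph{asymptotically of level} $\alpha$ if $\limsup_{T\to\infty}\sup_{b\in H_0}\E_b[\phi_T]\le\alpha$. Throughout, $u:=b-b_0$.

For $\beta>0$ put $k:=\lceil\beta\rceil-1$ and
\[
[f]_\beta:=\sup_{x\ne y}\frac{|f^{(k)}(x)-f^{(k)}(y)|}{|x-y|^{\beta-k}},\qquad \H(\beta,L):=\{f\in C^k(\R):[f]_\beta\le L\}.
\]
The norm and inner product of $L^2(\R)$ are $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$. We write $\Phi$ for the standard normal distribution function and $z_a:=\Phi^{-1}(1-a)$.

\section{The two-stage test for similarity}\label{sec:test}

For $T\ge3$ set
\[
\tau:=(\log T)^{-1/2},\quad s_1:=\tau T,\quad s_2:=(1-\tau)T,\quad m:=\lceil\log\log T\rceil,\quad r_T:=T^{-2/5}(\log T)^{-1/8}.
\]

\subsection*{The confirmation statistic}
Let $s\in\{s_1,s_2\}$. A \emph{kernel chosen at time $s$} is a bounded measurable function $\psi$ that vanishes outside $[-A,A]$ and may depend measurably on $(X_t)_{t\le s}$. Define
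\[
v:=(1-\tau)\frac{T-s}{s}\int_0^s\psi(X_t)^2dt,\qquad \theta:=\inf\Big\{t\ge s:\int_s^t\psi(X_{t'})^2dt'\ge v\Big\}.
\]
Thus $v$ slightly underestimates the information that the remaining path will carry. If $v>0$ and $\theta\le T$, put
\[
\Psi_s(\psi):=\frac{1}{\sigma\sqrt v}\Big(\int_s^\theta\psi(X_t)\,dX_t-\int_s^\theta\big(\psi b_0+\eta|\psi|\big)(X_t)\,dt\Big).
\]
Otherwise put $\Psi_s(\psi):=-\infty$.

\subsection*{Selection of the kernels}
\emph{One fitted kernel, chosen at time $s_1$.} Cut $[-A,A]$ into $\lceil T^{1/5}(\log T)^{-2}\rceil$ bins of equal length. On each bin $I$, let $\hat u$ be the polynomial $p$ of degree at most two that minimizes
\[
\int_0^{s_1}(\1_Ip^2)(X_t)\,dt-2\int_0^{s_1}(\1_Ip)(X_t)\,\big(dX_t-b_0(X_t)dt\big),
\]
with $\hat u:=0$ on $I$ if there is no unique minimizer. Set
\[
\psi_0:=\sign(\hat u)\,(|\hat u|-\eta-r_T)_+\,\1_{[-A,A]}.
\]

\emph{A short list of scanned kernels, chosen at time $s_2$.} Let $w_1,w_2,\dots$ enumerate the compactly supported step functions with finitely many rational jump points and rational values. Consider all tuples $(\varsigma,j,h,B)$ in which $\varsigma\in\{-1,1\}$, $j\le m$, the bandwidth $h\in[1/T,1]$ is an integer power of $1+1/m$, and $B=[a,a+2A/m]$ is one of $m$ equal blocks of $[-A,A]$. For each tuple, let $\hat y$ be the smallest maximizer of
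\begin{equation}\label{eq:U}
U(y):=\varsigma\int_0^{s_2}w_j\Big(\frac{X_t-y}{h}\Big)\Big(dX_t-\big(b_0(X_t)+\varsigma\eta\big)dt\Big)
\end{equation}
over the grid $B\cap(a+\frac hm\mathbb Z)$. The tuple contributes the $2m^2$ kernels
\[
\varsigma\1_{I\cap[-A,A]},\qquad I=\hat y+\tfrac hm[i-1,i],\quad -m^2<i\le m^2 .
\]
List all these kernels, with repetitions, as $\psi_1,\dots,\psi_n$. Their number is deterministic, and $n=O(m^5\log T)$.

\subsection*{The multiple test}
Let $\mathcal D$ contain $\psi_0$ if $\Psi_{s_1}(\psi_0)>z_{(1-\tau)\alpha}$, and $\psi_i$, $1\le i\le n$, if $\Psi_{s_2}(\psi_i)>z_{\tau\alpha/n}$. The similarity test is
\[
\phi_T^*:=\1_{\{\mathcal D\neq\emptyset\}}.
\]

\begin{thm}\label{thm:level}
Let $T\ge3$ and $b\in\Sigma$. With $\Pr_b$-probability at least $1-\alpha$, for every $\psi\in\mathcal D$ there is a point $x$ with
\[
\psi(x)\ne0\qquad\text{and}\qquad\sign(\psi(x))\,\big(b(x)-b_0(x)\big)>\eta .
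\]
In particular, $\sup_{b\in H_0}\E_b[\phi_T^*]\le\alpha$.
\end{thm}

The proof, given in Appendix~\ref{app:prelim}, uses neither ergodicity nor stationarity.

\section{Minimax optimality and sharp adaptivity}\label{sec:power}

\subsection{Measuring distances from $H_0$}
Fix a compact interval $J\subset(-A,A)$ of positive length. Let $\nu:=\beta/(2\beta+1)$ for $\beta\le2$ and $\nu:=2/5$ for $\beta>2$, and put
\[
\Delta_J(b):=\sup_{x\in J}\big(|b(x)-b_0(x)|-\eta\big)_+\Big(\frac{q_b(x)}{\sigma^2}\Big)^{\nu}.
\]
For $\beta\le2$ this is the weighted distance of \cite{BR}. For $\beta>2$ we have matched the exponent of the weight to the true rate. This changes the distance only by a bounded factor. The alternatives at distance $d>0$ are
\[
\mathcal A(\beta,L,d):=\{b\in\Sigma:\ b-b_0\in\H(\beta,L),\ \Delta_J(b)\ge d\}.
\]

\subsection{Optimal power properties for $\beta\le2$}
Call a pair $(f,g)$ \emph{admissible} if $f,g\in\H(\beta,1)$, $f(0)\ge1$ and $g\le0$. Define
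\begin{equation}\label{eq:omega}
\omega_\beta:=\inf\{\|f-g\|_2:\ (f,g)\text{ admissible}\},
\end{equation}
together with the rate and the constant
\[
\delta_T=\delta_T(\beta):=\Big(\frac{\log T}{T}\Big)^{\frac{\beta}{2\beta+1}},\qquad
\copt=\copt(\beta,L):=\Big(\frac{2L^{1/\beta}}{(2\beta+1)\,\omega_\beta^2}\Big)^{\frac{\beta}{2\beta+1}}.
\]
Imposing $g=0$ in \eqref{eq:omega} gives the classical optimal recovery problem. Its solution $K_\beta$ is even and compactly supported \cite{Leo}. The constant $c_*$ in the lower bound of \cite{BR} is $\copt$ with $\|K_\beta\|_2$ in place of $\omega_\beta$.

\begin{proposition}\label{prop:omega}
\begin{itemize}
\item[(a)] For $\beta\le1$ we have $\omega_\beta=\|K_\beta\|_2$, so that $\copt=c_*$.
\item[(b)] For $1<\beta\le2$ and $p_\beta(x):=1-2^{\beta-2}|x|^\beta/\beta$ we have $\|(p_\beta)_+\|_2<\omega_\beta<\|K_\beta\|_2$, so that $\copt>c_*$.
\item[(c)] With Fuller's constant $\zeta:=((\sqrt{33}-1)/24)^{1/2}$,
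\[
\omega_2^2=\frac{2\sqrt2\,(8+12\zeta+3\zeta^2)}{15\,(1+\zeta)^{3/2}}\approx1.5126 .
\]
\end{itemize}
\end{proposition}

The quantity $\|(p_\beta)_+\|_2$ results if the smoothness of $g$ is dropped from \eqref{eq:omega}. It is the natural benchmark for a scan with a non-negative kernel. Part (b) says that the truth lies strictly between the two obvious candidates. The gaps are numerically small: at $\beta=2$, the squares of the outer terms are about $1.508$ and $1.528$.

We begin with the lower bound, which also applies to tests that know $\beta$ and $L$.

\begin{thm}\label{thm:lower}
Let $0<\beta\le2$, $L>0$ and $\epsilon\in(0,1)$. All tests $\phi_T$ that are asymptotically of level $\alpha$ satisfy
\[
\limsup_{T\to\infty}\ \inf_{b\in\mathcal A(\beta,L,(1-\epsilon)\copt\delta_T)}\E_b[\phi_T]\le\alpha .
\]
\end{thm}

The matching upper bound holds locally uniformly in both parameters. The ranges $\beta\le1$ and $\beta>1$ are kept apart because the definition of $\H(\beta,L)$ changes at $\beta=1$.

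\begin{thm}[Sharp adaptivity]\label{thm:upper}
Let $\mathcal P$ be a compact subset of $(0,1]\times(0,\infty)$ or of $(1,2]\times(0,\infty)$. Then, for every $\epsilon>0$,
\[
\lim_{T\to\infty}\ \inf_{(\beta,L)\in\mathcal P}\ \inf_{b\in\mathcal A(\beta,L,(1+\epsilon)\copt\delta_T)}\E_b[\phi_T^*]=1 .
\]
\end{thm}

\begin{remark}[Locating the deviation]
The proof shows that, with probability tending to one, $\mathcal D$ contains the signed indicator of an interval at distance $o(1)$ from $J$. The test does not depend on $J$. Hence any fixed number of regions in which the deviation exceeds the threshold are located simultaneously.
\end{remark}

\subsection{Optimal power properties for $\beta>2$}
When $\beta>2$, the H\"older constraint does not force $u$ to be flat where it touches the tolerance band. The largest curvature that can occur at such a point is
\[
M:=\sup\big\{|u''(y)|:\ u\in\H(\beta,L),\ b_0+u\in H_0,\ y\in J,\ |u(y)|=\eta\big\}.
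\]

\begin{thm}\label{thm:smooth}
Let $\beta>2$ and $L,c>0$. Then $0<M<\infty$. With
\[
\pi(c):=\Phi\Big(\Big(\frac{16\sqrt2}{15}\Big)^{1/2}\frac{c^{5/4}}{M^{1/4}}-z_\alpha\Big),
\]
the following holds.
\begin{itemize}
\item[(a)] All tests $\phi_T$ that are asymptotically of level $\alpha$ satisfy
\[
\limsup_{T\to\infty}\ \inf_{b\in\mathcal A(\beta,L,cT^{-2/5})}\E_b[\phi_T]\le\pi(c).
\]
\item[(b)] The test $\phi_T^*$ satisfies
\[
\lim_{T\to\infty}\ \inf_{b\in\mathcal A(\beta,L,cT^{-2/5})}\E_b[\phi_T^*]=\pi(c).
\]
\end{itemize}
\end{thm}

It follows that $\sup_{b\in H_0}\E_b[\phi_T^*]\to\alpha$. Indeed, if the size stayed below some $\alpha'\in(0,\alpha)$ along a sequence of horizons, then (a) with $\alpha'$ would contradict (b).

\begin{remark}[Comparison with \cite{BR}]\label{rem:BR}
For $\beta>2$ we have $(\log T/T)^{\beta/(2\beta+1)}=o(T^{-2/5})$, and $\pi(c)\to\alpha$ as $c\to0$. At that separation, therefore, no test of asymptotic level $\alpha$ has limiting worst-case power above $\alpha$. Thus Theorems 5.2 and 5.3 of \cite{BR} fail for $\beta>2$. Their proof uses that a H\"older function with supremum norm $d$ is of order $d$ on an interval of length of order $d^{1/\beta}$. This is applied to $|u|-\eta$, of which only the positive part is small. The function $d-x^2$ shows that the length may be of order $d^{1/2}$. The lower bound of \cite{BR} and the results for $\eta=0$ are not affected.
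\end{remark}

\begin{remark}[The value of $M$ for $\beta=3$]
Suppose that $J$ has distance at least $a:=(24\eta/L)^{1/3}$ from $\pm A$. Taylor's formula for $u(y+a)-2u(y)+u(y-a)$ gives $|u''(y)|\le4\eta/a^2+La/3=La/2$. Equality holds for the $2a$-periodic Euler spline with $u(y+x)=\eta-Lax^2/4+L|x|^3/6$ on $|x|\le a$. Hence $M=(3\eta L^2)^{1/3}$, the Landau--Kolmogorov bound.
\end{remark}

\section{Sketch of the proof of Theorem \ref{thm:upper}}\label{sec:sketch}

This section is only a guide to Appendix~\ref{app:upper}. After rescaling by the critical bandwidth $h$, the function $u-\eta$ looks like an element of $\H(\beta,1)$ in each of about $1/h$ windows. In one window it reaches the height $1$.

By \eqref{eq:omega} and convexity, some kernel $w$ separates the H\"older functions with $f(0)\ge1$ from the non-positive H\"older functions, with a margin close to $\omega_\beta$. The constant $\copt$ is the point at which this margin equals the largest noise term among all windows. Above $\copt$, the maximizer of \eqref{eq:U} must therefore lie in a window in which the rescaled function exceeds a fixed $\rho>0$.

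Rejecting because $U$ is large would not be valid, since $w$ may change sign and drifts in $H_0$ need not be smooth. The scan is used only to reduce the number of hypotheses from a power of $T$ to a power of $\log T$. On the last fraction $\tau$ of the path, a violation of height $\rho$ gives a signal of order $\sqrt{\tau\log T/m}$, while the critical value is only $O(\sqrt{\log\log T})$. Since $\tau\to0$, reserving this fraction does not affect the constant.

\section{Outlook}\label{sec:outlook}

The theorems settle the first-order minimax behaviour for fixed $\eta>0$ and interior intervals $J$. For $\beta\le1$, the results of \cite{BR} are finer in one respect: they allow any $\epsilon=\epsilon_T\to0$ with $\epsilon_T\sqrt{\log T}\to\infty$, whereas $\epsilon$ is fixed here. We do not know the correct order of this remainder for $1<\beta\le2$. Our tuning sequences are chosen for the asymptotic theory, and we make no claim about power at moderate $T$. Violations at the endpoints $\pm A$ and the pathwise stability studied in \cite{BR} are not treated.

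\appendix
\bigskip
\begin{center}\Large\bf Supplement\end{center}

\section{Preliminaries and proof of Theorem \ref{thm:level}}\label{app:prelim}

We use the following facts. All limits are taken as $T\to\infty$ unless stated otherwise.

\begin{itemize}
\item[(F1)] There are constants $0<\underline q\le\overline q$ such that $\underline q\le q_b\le\overline q$ and $|q_b'|\le\overline q$ on $[-A,A]$ for all $b\in\Sigma$ \cite[Lemma C.1]{BR}. The formula for $q_b$ gives $|\log(q_b/q_{\tilde b})|\le4\sigma^{-2}\|b-\tilde b\|_{L^1}$ on $\R$ for $b,\tilde b\in\Sigma$.

\item[(F2)] By the assumption on $b_0$, we have $b_0+u\in H_0$ whenever $u$ is locally Lipschitz and $|u|\le\eta$ on $\R$. Moreover, a locally Lipschitz $b_0+u$ belongs to $\Sigma$ if it agrees with an element of $\Sigma$ on $\{|x|\ge A\}$ and $\|u\|_{[-A,A]}\le\eta+C/2$. Every $b\in\Sigma$ satisfies $\|u\|_{[-A,A]}\le2C(1+A)$.

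\item[(F3)] Let $\ell_t$ be the continuous occupation density, so that $\int_0^tF(X_{t'})dt'=\int F\ell_t$ for bounded measurable $F$. By \cite[Corollary 14]{AS}, restated as \cite[Proposition C.2]{BR},
\[
\sup_{b\in\Sigma}\E_b\|t^{-1}\ell_t-q_b\|_\infty=O\big(\sqrt{\log t/t}\big)\qquad(t\to\infty).
\]

\item[(F4)] A continuous local martingale with $Y_0=0$ satisfies $\Pr(Y_t\ge x,\ \langle Y\rangle_t\le V)\le e^{-x^2/(2V)}$ for $x,V>0$ \cite[Chapter IV]{RY}.

\item[(F5)] If $b,\tilde b\in\Sigma$ and $d:=(\tilde b-b)/\sigma$ is bounded, then under $\Pr_b$ (see \cite[Chapter 1]{Kut})
\[
\frac{d\Pr_{\tilde b}}{d\Pr_b}=\frac{q_{\tilde b}}{q_b}(X_0)\exp\Big(\int_0^Td(X_t)dW_t-\frac12\int_0^Td(X_t)^2dt\Big).
\]
\end{itemize}

Let $G_T=G_T(b)$ be the event that
\[
\Big|\frac{\ell_t(x)-\ell_s(x)}{(t-s)q_b(x)}-1\Big|\le\frac\tau4
\]
for all $|x|\le A$ and all $(s,t)\in\{(0,s_1),(s_1,T),(0,s_2),(s_2,T)\}$. On $G_T$ the same bound holds for $(s,t)=(0,T)$. By stationarity, (F1), (F3) and Markov's inequality,
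\[
\sup_{b\in\Sigma}\Pr_b(G_T^c)=O\big(\tau^{-1}\sqrt{\log T/(\tau T)}\big)\to0 .
\]

\begin{lemma}\label{lem:pivot}
Let $b\in\Sigma$, and let $\psi$ be a kernel chosen at time $s\in\{s_1,s_2\}$. On an extension of the probability space there is a standard normal variable $Z$ with the following properties.
\begin{itemize}
\item[(a)] On the event that $\psi u\le\eta|\psi|$ everywhere, $\Psi_s(\psi)\le Z$.
\item[(b)] Let $\tau<1/2$ and $a\ge0$. On the event that $G_T$ occurs, $\|\psi\|_2>0$ and $\psi u-\eta|\psi|\ge a\psi^2$ everywhere,
\[
\Psi_s(\psi)\ge Z+\frac a\sigma\Big((1-2\tau)(T-s)\int\psi^2q_b\Big)^{1/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $Y_t:=\int_s^t\psi(X)dW$ and $V_t:=\int_s^t\psi(X)^2dt'$. Let $\xi$ be an independent standard normal variable. Define
\[
Z:=v^{-1/2}\big(Y_{\theta\wedge T}+(v-V_{\theta\wedge T})^{1/2}\xi\big)\ \text{ if }v>0,\qquad Z:=\xi\ \text{ if }v=0 .
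\]
The number $v$ is known at time $s$. On $\{v>0\}$ and for real $\lambda$, the process
\[
\exp\big(i\lambda Y_{t\wedge\theta}/\sqrt v+\lambda^2V_{t\wedge\theta}/(2v)\big),\qquad t\ge s,
\]
is a bounded martingale that starts at $1$. Integrating out $\xi$ first, we get $\E[e^{i\lambda Z}]=e^{-\lambda^2/2}$. If $v>0$ and $\theta\le T$, then $V_\theta=v$ and
\[
\Psi_s(\psi)=Z+\frac1{\sigma\sqrt v}\int_s^\theta(\psi u-\eta|\psi|)(X_t)\,dt .
\]
This proves (a). For (b), write $Q:=(T-s)\int\psi^2q_b>0$. On $G_T$,
\[
(1-2\tau)Q\le v\le(1-\tau)(1+\tau/4)Q\le(1-\tau/4)Q\le V_T .
\]
Hence $v>0$ and $\theta\le T$, and the last integral is at least $av$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level}]
If a kernel has no point $x$ as in the theorem, then $\psi u\le\eta|\psi|$ everywhere. By Lemma~\ref{lem:pivot}(a), the probability that some such kernel belongs to $\mathcal D$ is at most $(1-\tau)\alpha+n\cdot\tau\alpha/n=\alpha$.
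\end{proof}

\section{The extremal problem}\label{app:extremal}

In this appendix $0<\beta\le2$, so that $k\in\{0,1\}$. For $f\in\H(\beta,1)$ and any $x_0$,
\begin{equation}\label{eq:taylor}
|f(x)-f(x_0)-p\,(x-x_0)|\le|x-x_0|^\beta,
\end{equation}
where $p=f'(x_0)$ if $\beta>1$ and $p=0$ otherwise. In particular, $f(x)+f(-x)\ge2f(0)-2|x|^\beta$. Hence, for $R\ge1$,
\begin{equation}\label{eq:bound}
f\le a\text{ on }[-R,R]\quad\Longrightarrow\quad\|f\|_{[-R,R]}\le|a|+2|f(0)|+2R^2 .
\end{equation}
The Arzel\`a--Ascoli theorem gives the following compactness property.
\begin{itemize}
\item[(K)] Let $\beta_j\to\beta$ with $\lceil\beta_j\rceil=\lceil\beta\rceil$, and let $f_j\in\H(\beta_j,1)$ be uniformly bounded on $[-1,1]$. Then a subsequence converges locally uniformly to an element of $\H(\beta,1)$.
\end{itemize}

\subsection{Localization, approximation and separation}
Let $\omega_{\beta,R}$ be the infimum of $\|f-g\|_{L^2[-R,R]}$ over all $f,g\in\H(\beta,1)$ with $f(0)\ge1$ and $g\le0$ on $[-R,R]$.

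\begin{lemma}\label{lem:local}
The infimum \eqref{eq:omega} is attained, $0<\omega_\beta<\infty$, and $\omega_{\beta,R}\uparrow\omega_\beta$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Taking $g=0$ and a wide smooth bump $f$ shows that $\omega_\beta<\infty$. Clearly $\omega_{\beta,R}$ increases in $R$ and is at most $\omega_\beta$. Choose pairs $(f_j,g_j)$ within $1/j$ of the infimum $\omega_{\beta,j}$.

By \eqref{eq:taylor}, $f_j-g_j$ differs on $[-1,1]$ by at most $2$ from an affine function. These differences are bounded in $L^2[-1,1]$, so they are uniformly bounded on $[-1,1]$. Since $g_j(0)\le0\le f_j(0)$, the values $g_j(0)$ are bounded. By \eqref{eq:bound}, the $g_j$ are uniformly bounded on $[-1,1]$, and hence so are the $f_j$.

By (K) and Fatou's lemma, a limit pair $(f,g)$ is admissible and satisfies $\|f-g\|_2\le\lim_j\omega_{\beta,j}\le\omega_\beta$. So equality holds throughout. Finally, $\omega_\beta>0$ because $f-g$ is continuous and $f(0)-g(0)\ge1$.
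\end{proof}

Fix a smooth function $\chi:\R\to[0,1]$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. For $0<\epsilon<1$ put $\chi_\epsilon(x):=\chi(\epsilon\log(1+x^2))$.

\begin{lemma}\label{lem:approx}
\begin{itemize}
\item[(a)] For every $f\in\H(\beta,1)$ we have $[\chi_\epsilon f]_\beta\le1+O(\epsilon)$ as $\epsilon\to0$.
\item[(b)] For every $\epsilon>0$ there is an admissible pair $f,g\in C_c^\infty(\R)$ with $[f]_\beta<1$, $[g]_\beta<1$ and $\|f-g\|_2\le(1+\epsilon)\omega_\beta$.
\item[(c)] If $\beta_j\to\beta$ and $\lceil\beta_j\rceil=\lceil\beta\rceil$, then $\limsup_j\omega_{\beta_j}\le\omega_\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $s:=\beta-k\in(0,1]$ and $F:=f^{(k)}$. There is a constant $c_1$, independent of $\epsilon$, such that
\[
|F(x)|\le c_1(1+|x|)^s,\quad|f(x)|\le c_1(1+|x|)^\beta,\quad|\chi_\epsilon^{(i)}(x)|\le c_1\epsilon(1+|x|)^{-i}\quad(i=1,2).
\]
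The function $\chi_\epsilon$ is even, and $\log(1+z)\le z^s/s$ for $z\ge0$. So for $|x|\le|y|$,
\begin{align*}
|(\chi_\epsilon F)(y)-(\chi_\epsilon F)(x)|&\le|y-x|^s+c_1^2\epsilon(1+|x|)^s\log\Big(1+\frac{|y|-|x|}{1+|x|}\Big)\\
&\le(1+c_1^2\epsilon/s)\,|y-x|^s .
\end{align*}
This settles the case $k=0$. For $k=1$, the derivative of $\chi_\epsilon f$ has the additional term $\chi_\epsilon'f$. The derivative of this term is bounded by $2c_1^2\epsilon|x|^{s-1}$, and $|\int_x^y|z|^{s-1}dz|\le2|y-x|^s/s$.

(b) Multiply an optimal pair by $\chi_{\epsilon'}$ and convolve it with a narrow, smooth, compactly supported probability density. Neither step increases $\|f-g\|_2$ or destroys $g\le0$. By (a), both seminorms can be made at most $1+o(1)$, with $f(0)\ge1-o(1)$, as $\epsilon'\to0$. Now replace each function $F$ of the pair by $aF(\cdot/a')$, with suitable $a,a'>1$ tending to $1$.

(c) For non-zero $f\in C_c^\infty(\R)$, the function $\beta'\mapsto\log[f]_{\beta'}$ is a finite supremum of affine functions on $(k,k+1]$. It is thus convex and lower semicontinuous on this interval, and therefore continuous. So the pair in (b) is admissible for $\beta_j$ when $j$ is large.
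\end{proof}

The next lemma supplies the scanning kernel. The perturbations of $w$ will absorb the irregularity of the occupation density and the error of the grid.

\begin{lemma}\label{lem:sep}
Let $\epsilon\in(0,1)$. There are an integer $R\ge2$, numbers $\vartheta\in\R$ and $\rho\in(0,1)$, and a function $w\in\{w_1,w_2,\dots\}$ with $\|w\|_2\le1$ and support in $[-R+1,R-1]$, such that the following holds. Let $\tilde w$ vanish outside $[-R,R]$ with $\|\tilde w-w\|_2\le\rho$. Let $f\in\H(\beta',1)$, where $|\beta'-\beta|\le\rho$ and $\lceil\beta'\rceil=\lceil\beta\rceil$. Then:
\begin{itemize}
\item[(a)] if $f\le\rho$ on $[-R,R]$, then $\langle\tilde w,f\rangle\le\vartheta$;
\item[(b)] if $f(0)\ge1$ and $f\le2f(0)$ on $[-R,R]$, then $\langle\tilde w,f\rangle\ge\vartheta+(1-\epsilon)\omega_\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, choose $R$ such that $\omega_{\beta,R-1}\ge\omega':=(1-\epsilon/2)\omega_\beta$. The differences $f-g$ in the definition of $\omega_{\beta,R-1}$ form a convex subset of $L^2[-R+1,R-1]$ at distance at least $\omega'$ from zero. Normalizing the point of least norm in its closure gives a function $w^\circ$ with $\|w^\circ\|_2\le1$ and a number $\vartheta^\circ$ such that
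\begin{equation}\label{eq:sep}
\langle w^\circ,g\rangle\le\vartheta^\circ,\qquad\langle w^\circ,f\rangle\ge\vartheta^\circ+\omega'
\end{equation}
for all such $f$ and $g$. Both classes are invariant under reflection, so we may replace $w^\circ$ by its even part. The pair $f\equiv1$, $g\equiv0$ shows that $\mu:=\int w^\circ>0$. Put $\vartheta:=\vartheta^\circ+\epsilon\omega_\beta/4$.

We claim that, for some $\rho>0$, both (a) and (b) hold whenever $\|\tilde w-w^\circ\|_2\le2\rho$. Otherwise there are $\rho_j\to0$, $\tilde w_j\to w^\circ$, $\beta_j\to\beta$ and $f_j\in\H(\beta_j,1)$ that all violate (a) or all violate (b). In either case, \eqref{eq:bound} gives $\|f_j\|_{[-R,R]}=O(1+|f_j(0)|)$. Since $w^\circ$ is even, \eqref{eq:taylor} yields
\[
\langle\tilde w_j,f_j\rangle=\mu f_j(0)+O(1)+o(|f_j(0)|).
\]
If $f_j(0)$ is unbounded, then along a subsequence this tends to $-\infty$ in case (a) and to $+\infty$ in case (b). Both are contradictions.

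If $f_j(0)$ is bounded, (K) gives a limit $f\in\H(\beta,1)$ along a subsequence, and $\langle\tilde w_j,f_j\rangle\to\langle w^\circ,f\rangle$. In case (a) we have $f\le0$ on $[-R,R]$, so the limit is at most $\vartheta^\circ<\vartheta$. In case (b) we have $f(0)\ge1$, so the limit is at least $\vartheta^\circ+\omega'>\vartheta+(1-\epsilon)\omega_\beta$. These contradictions prove the claim.

It remains to choose a rational step function $w$ with support in $[-R+1,R-1]$, $\|w\|_2\le1$ and $\|w-w^\circ\|_2\le\rho$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:omega}}

(a) Every admissible pair satisfies $f-g\ge1-|x|^\beta$. The pair $((1-|x|^\beta)_+,0)$ is admissible, and hence optimal.

\smallskip
(b) Write $p=p_\beta$. One checks that $p\in\H(\beta,1)$, using $a^{\beta-1}+\tilde a^{\beta-1}\le2^{2-\beta}(a+\tilde a)^{\beta-1}$ for $a,\tilde a\ge0$. If $f\in\H(\beta,1)$ is even, then $2|f'(x)|=|f'(x)-f'(-x)|\le|2x|^{\beta-1}$. So $f(0)\ge1$ implies $f\ge p$.

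By convexity there is an optimal pair of even functions. It satisfies $f-g\ge p$, whence $|f-g|\ge p_+$. Equality of the norms would force $f-g=p_+$, which is not $C^1$. This proves the first inequality.

For the second, we show that $K:=K_\beta$ takes a negative value. By minimality, $\langle K,f-K\rangle\ge0$ for all $f\in\H(\beta,1)\cap L^2$ with $f(0)\ge1$. By Lemma~\ref{lem:approx}(a), slight dilations of $\chi_\epsilon p$ are such functions, and they converge to $p$ locally uniformly. Since $K$ has compact support, $\langle K,p-K\rangle\ge0$. We also know that $K\ge p$. If $K\ge0$, it follows that $K=p$ on $\{K>0\}$, that is, $K=p_+$. This is impossible because $K\in C^1$.

Now take $g\le0$, non-zero, smooth, sufficiently small and supported in $\{K<0\}$. Then $(K,g)$ is admissible and $\|K-g\|_2<\|K\|_2$.

\smallskip
(c) We first recall Fuller's function \cite{Ful}. Let $\kappa\in(0,1)$ solve $\kappa+1/\kappa=(3+\sqrt{33})/2$. Then $\kappa^4-3\kappa^3-4\kappa^2-3\kappa+1=0$ and $\zeta=(1-\kappa^2)/(2+2\kappa^2)$. On $[0,1+\kappa]$ put
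\[
P(t):=-\frac{\zeta^2t}2+\frac{\zeta t^2}2-\frac{t^3}6+\frac{t^4}{24}.
\]
Substitution gives $P^{(j)}(1+\kappa)=-\kappa^{4-j}P^{(j)}(0)$ for $j=0,1,2,3$. Since $\zeta>4/9$, the cubic $P(t)/t$ is strictly increasing, so $P<0$ on $(0,1+\kappa)$.

Extend $P$ by the rule $P(1+\kappa+\kappa t)=-\kappa^4P(t)$, and by zero beyond $(1+\kappa)/(1-\kappa)$. Then $F:=P''$ has a Lipschitz derivative on $[0,\infty)$, and
\[
F(0)=\zeta,\qquad F'(0)=-1,\qquad|F'|\le1,\qquad F''=-\sign P\ \text{ a.e.}
\]
The function $F^2/2-F'P'-|P|$ has zero derivative almost everywhere and compact support, so it vanishes. Integration by parts on $[0,\infty)$ gives $\int F'P'=\int|P|$ and $\int F^2=\zeta^3/2-\int|P|$. Together these yield $\int_0^\infty F^2=2\zeta^3/5$.

Let $x_1:=(2/(1+\zeta))^{1/2}$. Define even functions $d$ and $g^*$ as follows. On $[0,x_1]$, put $d(x):=1-x^2/2$ and $g^*(x):=0$. For $x\ge x_1$, put
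\[
d(x):=\frac{x_1^2}2F\Big(\frac{2(x-x_1)}{x_1}\Big),\qquad g^*(x):=-\frac12\big(d(x)-d(x_1)+x_1(x-x_1)\big).
\]
Both functions are $C^1$, and $g^*\le0$ because $d'\ge-x_1$. Put $f^*:=d+g^*$ and $\Pi(x):=\int_x^\infty(t-x)d(t)\,dt$, so that $\Pi''=d$.

For $x\ge x_1$, $\Pi(x)$ is a positive multiple of $P(2(x-x_1)/x_1)$. Hence $\Pi(x_1)=0$ and $\Pi'(x_1)<0$. Since $d>0$ on $[0,x_1]$, we also get $\Pi>0$ on $[0,x_1)$ and $\Pi'(0)<0$. Thus $(f^*)''=-\sign\Pi$ a.e.\ on $(0,\infty)$ and $(g^*)''=\sign\Pi$ a.e.\ on $(x_1,\infty)$. In particular, $(f^*,g^*)$ is admissible.

For any admissible pair $(f,g)$ of even functions, integration by parts gives
\begin{align*}
\int_0^\infty d\,f&=-\Pi'(0)f(0)+\int_0^\infty\Pi f''\ \ge\ -\Pi'(0)-\int_0^\infty|\Pi|,\\
\int_0^\infty d\,g&=\int_0^{x_1}d\,g-\Pi'(x_1)g(x_1)+\int_{x_1}^\infty\Pi g''\ \le\ \int_{x_1}^\infty|\Pi| .
\end{align*}
Both inequalities are equalities for $(f^*,g^*)$. Therefore $\langle d,f-g\rangle\ge\|d\|_2^2$, and the Cauchy--Schwarz inequality gives $\omega_2=\|d\|_2$. Finally,
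\[
\|d\|_2^2=2\Big(x_1-\frac{x_1^3}3+\frac{(1+\zeta^3)x_1^5}{20}\Big),
\]
which simplifies to the stated value.\qed

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

We shall use that, for $\beta\le2$ and $h,q,t>0$,
\begin{equation}\label{eq:scale}
Lh^\beta\Big(\frac q{\sigma^2}\Big)^\nu=t\,\copt\delta_T\quad\Longleftrightarrow\quad\frac{Tq}{\sigma^2}L^2h^{2\beta+1}\omega_\beta^2=t^{1/\nu}\,\frac{2\log T}{2\beta+1}.
\end{equation}

\emph{Step 1: the hypotheses.} Take $f,g$ from Lemma~\ref{lem:approx}(b), supported in $[-R,R]$, with $\|f-g\|_2\le(1+\epsilon/2)\omega_\beta$. Choose $D>2R$ such that
\[
(D-2R)^{\beta-k}\ge2\max\{\|f^{(k)}\|_\infty,\|g^{(k)}\|_\infty\}.
\]
Let $y_0$ be the midpoint of $J$ and $q_0:=q_{b_0+\eta}(y_0)$. Define $h$ by \eqref{eq:scale} with $q=q_0$ and $t=1-\epsilon/2$. Put $N:=\lfloor1/(h\log T)\rfloor$, so that $\log N\sim\log T/(2\beta+1)$. For $1\le i\le N$ let $y_i:=y_0+iDh$ and
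\[
b^0:=b_0+\eta+Lh^\beta\sum_{j=1}^Ng\Big(\frac{\cdot-y_j}h\Big),\qquad b^i:=b^0+Lh^\beta(f-g)\Big(\frac{\cdot-y_i}h\Big).
\]
All bumps are supported within $O(1/\log T)$ of $y_0$ and tend to zero uniformly. By (F2) and $g\le0$, we have $b^0\in H_0$ and $b^i\in\Sigma$ for large $T$.

The function $b^i-b_0-\eta$ is a sum of disjointly supported bumps, each of which lies in $\H(\beta,L)$. For two points in the supports of different bumps, the H\"older condition follows from the choice of $D$. For any other two points it follows from the condition for a single bump. Hence $b^i-b_0\in\H(\beta,L)$.

By (F1), $q_{b^i}/q_{b_0+\eta}\to1$ uniformly on $\R$ and in $0\le i\le N$. Evaluating at $y_i$ gives $\Delta_J(b^i)\ge(1-\epsilon)\copt\delta_T$ for $i\ge1$ and large $T$. With $\bar\Lambda:=N^{-1}\sum_{i=1}^Nd\Pr_{b^i}/d\Pr_{b^0}$ we have
\[
\min_{1\le i\le N}\E_{b^i}[\phi_T]\le\E_{b^0}[\phi_T]+\E_{b^0}|\bar\Lambda-1| .
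\]
Since $\bar\Lambda\ge0$ has mean one, it suffices to show that $\bar\Lambda\to1$ in $\Pr_{b^0}$-probability.

\emph{Step 2: the likelihood ratios.} Work under $\Pr_{b^0}$. Let $d_i:=(b^i-b^0)/\sigma$, $Y_i(t):=\int_0^td_i(X)dW$ and $V_i:=\langle Y_i\rangle$. On $G_T$, by \eqref{eq:scale} and $1/\nu\ge2$,
\[
\max_iV_i(T)\le(1+o(1))(1-\epsilon/2)^2(1+\epsilon/2)^2\,2\log N<2a\log N
\]
for some fixed $a\in(0,1)$ and large $T$.

Stop all processes at the first time when some $V_i$ reaches $2a\log N$. Let $Z_i$ be the stopped version of $\exp(Y_i-V_i/2)$, and $\bar Z:=N^{-1}\sum_iZ_i$. The martingales $Z_i$ are orthogonal because $d_id_j=0$ for $i\ne j$.

Fix $p\in(1,2]$ with $pa<1$. Since $\exp(pY_i-p^2V_i/2)$ is a martingale, $\E[Z_i(T)^p]\le N^{ap(p-1)}$. We use the Burkholder--Davis--Gundy inequalities in both directions, the subadditivity of $x\mapsto x^{p/2}$ and Doob's inequality. With constants depending only on $p$,
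\[
\E|\bar Z(T)-1|^p\le\frac{c_1}{N^p}\sum_{i=1}^N\E\big[\langle Z_i\rangle_T^{p/2}\big]\le\frac{c_2}{N^p}\sum_{i=1}^N\E[Z_i(T)^p]\le c_2N^{(p-1)(ap-1)}\to0 .
\]
On $G_T$ no stopping occurs before $T$, so (F5) gives $\bar\Lambda=(1+o(1))\bar Z(T)$ there. This completes the proof.\qed

\section{Proof of Theorem \ref{thm:upper}}\label{app:upper}

It suffices to consider a sequence of horizons $T\to\infty$, parameters $(\beta_T,L_T)\to(\beta,L)$ in $\mathcal P$, and drifts
\[
b=b_T\in\mathcal A\big(\beta_T,L_T,(1+2\epsilon)\copt(\beta_T,L_T)\delta_T(\beta_T)\big),\qquad0<\epsilon\le1,
\]
and to show that $\E_b[\phi_T^*]\to1$. Let $y^*\in J$ attain the supremum in $\Delta_J(b)$, and put $q_0:=q_b(y^*)$. We assume that $u(y^*)>\eta$, put $f:=u-\eta$ and use $\varsigma=1$. In the opposite case, take $f:=-u-\eta$ and $\varsigma=-1$, and replace $W$ by $-W$.

Let $R,\vartheta,\rho,w$ be given by Lemma~\ref{lem:sep} for $\beta$ and $\epsilon/5$. For large $T$ we have $w\in\{w_1,\dots,w_m\}$.

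\emph{Step 1: bandwidth and centre.} Define $h^*$ by
\[
\frac{Tq_0}{\sigma^2}L_T^2(h^*)^{2\beta_T+1}\omega_\beta^2=(1+\epsilon)^2\,\frac{2\log T}{2\beta_T+1}.
\]
This is \eqref{eq:scale} for $(\beta_T,L_T)$ with $t=((1+\epsilon)\omega_{\beta_T}/\omega_\beta)^{2\nu}$. By Lemma~\ref{lem:approx}(c) and $2\nu\le1$, we have $t\le1+2\epsilon$ for large $T$. Hence $f(y^*)\ge L_T(h^*)^{\beta_T}$.

For large $T$ we have $h^*\in[2/T,1]$. Let $h$ be the largest bandwidth used by the test with $h\le h^*$. Then $h/h^*\to1$ and $\log(1/h)\sim\log T/(2\beta+1)$. Put
\[
\Gamma:=\sqrt{2\log(1/h)},\qquad\lambda:=\frac{L_Th^{\beta_T}\sqrt{s_2q_0h}}{\sigma},\qquad f_y(x):=\frac{f(y+hx)}{L_Th^{\beta_T}} .
\]
Then $f_y\in\H(\beta_T,1)$ and
\begin{equation}\label{eq:lambda}
\lambda\omega_\beta=(1+\epsilon+o(1))\,\Gamma .
\end{equation}

Starting from $y=y^*$, move from $y$ to $x$ whenever there is a point $x$ with $|x-y|\le Rh$ and $f(x)>2f(y)$. We have $f(y^*)\ge1/T$ for large $T$, $f\le2C(1+A)$ on $[-A,A]$, and $h\log T\to0$. So the procedure stays in $[-A,A]$ and stops after $O(\log T)$ moves. It ends at a deterministic point $y_1=y^*+o(1)$ with
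\[
f_{y_1}(0)\ge1\qquad\text{and}\qquad f_{y_1}\le2f_{y_1}(0)\ \text{ on }[-R,R].
\]
Let $B$ be a block containing $y_1$, and let $y_2$ be a point of its grid with $|y_2-y_1|\le h/m$. Let $\hat y$ be the maximizer for the tuple with sign $1$, kernel $w$, bandwidth $h$ and block $B$.

\emph{Step 2: the selected window contains a violation.} For each grid point $y\in B$, the occupation times formula gives
\[
\tilde U(y):=\frac{U(y)}{\sigma\sqrt{s_2q_0h}}=\lambda\langle\tilde w_y,f_y\rangle+\xi(y),
\]
where
\[
\tilde w_y(x):=w(x)\frac{\ell_{s_2}(y+hx)}{s_2q_0},\qquad\xi(y):=\frac1{\sqrt{s_2q_0h}}\int_0^{s_2}w\Big(\frac{X_t-y}h\Big)dW_t .
\]
All points within $Rh$ of $B$ are at distance $o(1)$ from $y^*$, so they lie in $[-A,A]$. By (F1), on $G_T$ the ratio $\ell_{s_2}/(s_2q_0)$ equals $1+o(1)$ at these points, with a deterministic error bound. Thus, on $G_T$ and uniformly in $y$, $\|\tilde w_y-w\|_2\to0$ and the quadratic variation of $\xi(y)$ is at most $1+o(1)$.

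The grid has at most $2A/h+1$ points. By (F4) and the union bound, the event
\[
E_T:=G_T\cap\Big\{\max_y\xi(y)\le(1+\epsilon/4)\Gamma\Big\}\cap\big\{\xi(y_2)\ge-\epsilon\Gamma/4\big\}
\]
has probability tending to one.

We have $\langle\tilde w_{y_2},f_{y_2}\rangle=\langle\tilde w,f_{y_1}\rangle$ with $\tilde w:=\tilde w_{y_2}(\cdot+(y_1-y_2)/h)$. The shift is at most $1/m$. So $\tilde w$ vanishes outside $[-R,R]$, and $\|\tilde w-w\|_2\to0$ on $G_T$ by the continuity of translations in $L^2$. Lemma~\ref{lem:sep}(b) and \eqref{eq:lambda} now give, on $E_T$ and for large $T$,
\[
\tilde U(\hat y)\ge\tilde U(y_2)\ge\lambda\vartheta+\big((1-\epsilon/5)(1+\epsilon)-\epsilon/4-o(1)\big)\Gamma>\lambda\vartheta+(1+\epsilon/4)\Gamma .
\]
Therefore $\langle\tilde w_{\hat y},f_{\hat y}\rangle>\vartheta$. By Lemma~\ref{lem:sep}(a), there is a point $x_0\in[-R,R]$ with $f_{\hat y}(x_0)>\rho$.

\emph{Step 3: confirmation.} On at least one side of $x_0$, the linear term in \eqref{eq:taylor} is non-negative. Since $\beta_T\ge\beta/2$ for large $T$, we get $f_{\hat y}\ge\rho/2$ on an interval of fixed length $(\rho/2)^{2/\beta}$ with endpoint $x_0$. As $m\to\infty$, on $E_T$ one of the listed intervals $I$ of this tuple therefore satisfies
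\[
I\subset[-A,A]\qquad\text{and}\qquad f\ge a:=\tfrac12\rho L_Th^{\beta_T}\ \text{ on }I .
\]
Let $\psi$ be the kernel of the first listed interval with these two properties, and $\psi:=0$ if there is none. For the given $b$, this is a kernel chosen at time $s_2$. By Lemma~\ref{lem:pivot}(b) and $Th^{2\beta_T+1}\asymp\log T$, on $E_T$ we have
\[
\Psi_{s_2}(\psi)\ge Z+\frac a\sigma\Big((1-2\tau)\,\tau T\,\underline q\,\frac hm\Big)^{1/2}\ge Z+c_1\frac{(\log T)^{1/4}}{\sqrt m}
\]
for some $c_1>0$. Since $z_{\tau\alpha/n}=O(\sqrt{\log\log T})$, we conclude that $\psi\in\mathcal D$ with probability tending to one.\qed

\section{Proof of Theorem \ref{thm:smooth}}\label{app:smooth}

Fix $\beta>2$ and $L>0$, and let $\mathcal U:=\{u\in\H(\beta,L):b_0+u\in\Sigma\}$. By (F2) and the H\"older condition, the Taylor polynomials of degree $k$ at $0$ of all $u\in\mathcal U$ are uniformly bounded on $[-A,A]$. So their coefficients are bounded. Hence all derivatives up to order $k\ge2$ are bounded on compact sets, uniformly over $\mathcal U$.

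It follows that $M<\infty$. By the Arzel\`a--Ascoli theorem, every sequence in $\mathcal U$ has a subsequence that converges in $C^k$ on compact sets, and the limit lies in $\mathcal U$.

For $y\in J$ let $g_y(x):=\eta\exp(-a_0(x-y)^2)$, where $a_0>0$ is so small that $[g_y]_\beta\le L/2$. Then $b_0+g_y\in H_0$ by (F2), which shows that $M>0$. We shall also use the identity
\begin{equation}\label{eq:parabola}
\int_\R\Big(a-\frac{M'x^2}2\Big)_+^2dx=\kappa_0\,\frac{a^{5/2}}{\sqrt{M'}},\qquad\kappa_0:=\frac{16\sqrt2}{15},\quad a,M'>0 .
\end{equation}

\subsection{The lower bound}
Let $\epsilon\in(0,1)$. Choose $(u,y)$ as in the definition of $M$ with $|u''(y)|\ge(1-\epsilon)M$. We assume $u(y)=\eta$; in the opposite case, reverse the signs in the construction.

Put $u_\epsilon:=(1-\epsilon)u+\epsilon g_y$. By convexity, $b_0+u_\epsilon\in H_0$ and $[u_\epsilon]_\beta\le(1-\epsilon/2)L$. On $[-A,A]$, the function $u_\epsilon$ takes the value $\eta$ only at $y$, and
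\[
M_\epsilon:=-u_\epsilon''(y)\ge(1-\epsilon)^2M .
\]
Let $\chi$ be a smooth function with values in $[0,1]$ and compact support in $(-A,A)$ that equals $1$ near $y$. With $q_0:=q_{b_0+u_\epsilon}(y)$, define
\[
a_T:=(c+\epsilon)\Big(\frac{\sigma^2}{Tq_0}\Big)^{2/5},\qquad e_T:=(u_\epsilon+a_T\chi-\eta)_+\1_{[-A,A]},
\]
and
\[
b^1:=b_0+u_\epsilon+a_T\chi,\qquad b^0:=b^1-e_T .
\]
The support of $e_T$ shrinks to $\{y\}$, so $e_T$ is Lipschitz for large $T$. By (F1) and (F2), we have $b^0\in H_0$ and $b^1\in\mathcal A(\beta,L,cT^{-2/5})$ for large $T$.

Near $y$ we have $u_\epsilon(x)=\eta-(M_\epsilon/2+o(1))(x-y)^2$. By \eqref{eq:parabola}, on $G_T(b^0)$,
\[
\frac1{\sigma^2}\int_0^Te_T(X_t)^2dt=(1+o(1))\frac{Tq_0}{\sigma^2}\,\kappa_0\frac{a_T^{5/2}}{\sqrt{M_\epsilon}}\ \longrightarrow\ S^2:=\kappa_0\frac{(c+\epsilon)^{5/2}}{\sqrt{M_\epsilon}} .
\]
We apply (F1), (F5) and the central limit theorem for stochastic integrals whose quadratic variation converges in probability to a constant \cite[Chapter 1]{Kut}. They show that, under $\Pr_{b^0}$, the ratio $\Lambda:=d\Pr_{b^1}/d\Pr_{b^0}$ converges in law to $\exp(SZ-S^2/2)$ with $Z$ standard normal. Both $\Lambda$ and its limit have mean one, so $\Lambda$ is uniformly integrable. With $t:=\exp(Sz_\alpha-S^2/2)$,
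\[
\E_{b^1}[\phi_T]\le t\,\E_{b^0}[\phi_T]+\E_{b^0}(\Lambda-t)_+ .
\]
The upper limit of the right-hand side is at most
\[
t\alpha+\E\big(e^{SZ-S^2/2}-t\big)_+=\Phi(S-z_\alpha).
\]
Letting $\epsilon\to0$ proves (a).

\subsection{The upper bound}
\emph{Step 1: the pilot estimator.} We show that
\begin{equation}\label{eq:pilot}
\inf_{u\in\mathcal U}\Pr_{b_0+u}\big(\|\hat u-u\|_{[-A,A]}\le r_T\big)\to1 .
\end{equation}
The bins have length $h\asymp T^{-1/5}(\log T)^2$. On a bin $I$ with left endpoint $x_I$, put $\mathbf p(x):=(1,z,z^2)^\top$ with $z=(x-x_I)/h$. Let $p_I$ be the quadratic Taylor polynomial of $u$ at $x_I$. Then $\|u-p_I\|_I=O(h^{\min(\beta,3)})$, uniformly over $\mathcal U$.

On $G_T$, the smallest eigenvalue of $Q_I:=\int_I\mathbf p\mathbf p^\top\ell_{s_1}$ is at least a positive constant times $s_1h$. The normal equations give, on $I$,
\[
\hat u-p_I=\mathbf p^\top Q_I^{-1}\Big(\int_I\mathbf p\,(u-p_I)\,\ell_{s_1}+\sigma\int_0^{s_1}(\1_I\mathbf p)(X_t)\,dW_t\Big).
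\]
On $G_T$, each coordinate of the stochastic integral has quadratic variation $O(s_1h)$. By (F4) and the union bound, all coordinates for all bins are $O(\sqrt{s_1h\log T})$ with probability tending to one, uniformly over $\mathcal U$. On that event,
\[
\|\hat u-u\|_{[-A,A]}=O\Big(h^{\min(\beta,3)}+\sqrt{\frac{\log T}{s_1h}}\Big)=O\big(T^{-2/5}(\log T)^{-1/4}\big)=o(r_T).
\]
This proves \eqref{eq:pilot}.

\emph{Step 2: a bound on the power.} Suppose that $\|\hat u-u\|_{[-A,A]}\le r_T$. Wherever $\psi_0\neq0$, the functions $u$ and $\psi_0$ have the same sign and $|u|-\eta\ge|\psi_0|$. Hence $\psi_0u-\eta|\psi_0|\ge\psi_0^2$ everywhere. Moreover, $|\psi_0|\ge(|u|-\eta-2r_T)_+$ on $[-A,A]$. Put
\[
S_T(b)^2:=\frac T{\sigma^2}\int_{-A}^A(|u|-\eta-2r_T)_+^2\,q_b .
\]
Lemma~\ref{lem:pivot}(b) with $a=1$ and \eqref{eq:pilot} give, uniformly over all $u\in\mathcal U$ with $S_T(b)>0$,
\begin{equation}\label{eq:oracle}
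\E_b[\phi_T^*]\ge\Phi\big(\sqrt{1-3\tau}\,S_T(b)-z_{(1-\tau)\alpha}\big)-o(1).
\end{equation}

\emph{Step 3: the least favourable peak.} Consider a sequence $T\to\infty$ and drifts $b_T=b_0+u_T\in\mathcal A(\beta,L,cT^{-2/5})$. Let $y_T\in J$ attain the supremum in $\Delta_J(b_T)$. By \eqref{eq:oracle}, it suffices to show that
\begin{equation}\label{eq:goal}
\liminf S_T(b_T)^2\ge\kappa_0\,c^{5/2}/\sqrt M .
\end{equation}
Passing to a subsequence, we may assume that $u_T\to u\in\mathcal U$ in $C^2[-A,A]$ and $y_T\to y\in J$. By symmetry we may also assume that
\[
u_T(y_T)\ge\eta+a_T,\qquad a_T:=c\Big(\frac{\sigma^2}{Tq_{b_T}(y_T)}\Big)^{2/5}.
\]
If $\|u\|_{[-A,A]}>\eta$, then $S_T(b_T)\to\infty$. Otherwise $b_0+u\in H_0$ and $u(y)=\eta$. Since $y$ is an interior point of $[-A,A]$, we then have $u'(y)=0$ and $u''(y)\ge-M$.

Fix $M'>M$. For large $T$ we have $u_T''\ge-M'$ on a fixed neighbourhood of $y$. On this neighbourhood,
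\[
u_T(x)-\eta\ge a_T+u_T'(y_T)(x-y_T)-\frac{M'}2(x-y_T)^2\ge a_T-\frac{M'}2(x-x_T)^2,
\]
where $x_T:=y_T+u_T'(y_T)/M'\to y$. Using (F1), \eqref{eq:parabola} and $r_T=o(a_T)$, we obtain
\[
S_T(b_T)^2\ge(1-o(1))\,\frac{Tq_{b_T}(y_T)}{\sigma^2}\,\kappa_0\frac{(a_T-2r_T)^{5/2}}{\sqrt{M'}}\ \longrightarrow\ \kappa_0\frac{c^{5/2}}{\sqrt{M'}} .
\]
Letting $M'\downarrow M$ proves \eqref{eq:goal}. So the lower limit in (b) is at least $\pi(c)$. By (a) and Theorem~\ref{thm:level}, the upper limit is at most $\pi(c)$.\qed

\end{document}
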